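\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem*{PEMT}{Positive Energy-Momentum Theorem}
\newtheorem*{RT}{Rigidity Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
\LARGE{A Short Proof of the Positive Energy-Momentum Theorem\\ for AdS-Asymptotically Hyperbolic Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{The Energy-Momentum}

\subsection{Introduction}

This paper gives a short proof of Maerten's positive energy-momentum theorem \cite{Mae}, in every dimension $n\geq3$ and with or without an inner boundary. The theorem concerns spin initial data $(M,g,k)$ which approach a totally geodesic slice of Anti-de Sitter space-time (AdS). It says that, under the dominant energy condition, the global charges of Chru\'sciel and Nagy \cite{ChN} form a non-negative Hermitian matrix. The case $k=0$ is due to Wang \cite{Wang} and to Chru\'sciel and Herzlich \cite{ChH}. The method goes back to Witten \cite{Wit} and, for AdS, to Gibbons, Hull and Warner \cite{GHW}.

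We keep Witten's divergence identity, but we remove the two long steps which usually follow it: we do not compute the spinorial boundary term at infinity, and we do not solve a Dirac equation.

\subsection{Some Definitions and Notations}

Hyperbolic space $(\mathbb H^n,b)$ is the hyperboloid $x_0=(1+x_1^2+\dots+x_n^2)^{1/2}$ in $\mathbb R^{n,1}$, and $r$ is the distance to $o=(1,0,\dots,0)$. Let $(M^n,g)$, $n\geq 3$, be a smooth connected Riemannian manifold with compact, possibly empty, boundary, and let $k$ be a smooth symmetric 2-tensor. We identify vectors with 1-forms, and $k$ with an endomorphism.

\begin{definition}
$(M,g,k)$ is AdS-asymptotically hyperbolic if the complement of a relatively compact open set is identified, by a chart at infinity, with $E=\{r\geq R_0\}\subset\mathbb H^n$, and if $h=g-b$ and $k$ satisfy, for some $\tau>n/2$,
\begin{equation}\label{decay}
|h|+|\nabla^bh|+|\nabla^b\nabla^bh|+|k|+|\nabla^bk|=O(e^{-\tau r}).
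\end{equation}
\end{definition}

We write $S_R=\{r=R\}$ and $M_R=M\smallsetminus\{r>R\}$. Along $\partial M$, $\nu$ is the unit normal pointing into $M$ and $H=\dv_{\partial M}\nu$ is the mean curvature. The constraints, taken relative to those of $(b,0)$, are
$$\rho=\Scal^g+n(n-1)+(\tr k)^2-|k|^2,\qquad J=2(d\tr k-\dv k).$$
In the notation of \cite{Mae}, $(\rho,J)=\Phi(g,k)-\Phi(b,0)$ and $H=\tr\breve k$.

The space $N_b=\{V:\Hess^bV=Vb\}\cong\mathbb R^{n,1}$ has basis $x_0,\dots,x_n$. The space $\mathfrak{Kill}(\mathbb H^n)\cong\mathfrak{so}(n,1)$ of Killing 1-forms has basis $\omega_{\lambda\mu}=x_\lambda dx_\mu-x_\mu dx_\lambda$, $\lambda<\mu$. All these objects are $O(e^r)$; for Killing fields this holds because they are Jacobi fields along radial geodesics. Given $(V,\alpha)\in N_b\oplus\mathfrak{Kill}(\mathbb H^n)$, set
$$\mathbb U(h,k)=V(\dv h-d\tr h)-h(dV)+(\tr h)\,dV-2k(\alpha)+2(\tr k)\,\alpha ,$$
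where all operations refer to $b$. Since $\Hess V=Vb$ and $\nabla\alpha$ is skew-symmetric,
$$\dv\mathbb U=V\big(\dv\dv h-\dv d\tr h+(n-1)\tr h\big)+2\la\alpha,d\tr k-\dv k\ra .$$
The factor of $V$ is the linearization of the scalar curvature at $b$ \cite[1.174]{Besse}. Taylor's formula and \eqref{decay} therefore give
\begin{equation}\label{lin}
V\rho+\la\alpha,J\ra_b=\dv_b\mathbb U(h,k)+O(e^{(1-2\tau)r}).
\end{equation}
The error is integrable, because $S_r$ has area $O(e^{(n-1)r})$ and $2\tau>n$. So if the left-hand side is integrable, the \emph{energy-momentum}
$$\mathcal H(V,\alpha)=\lim_{R\to\infty}\int_{S_R}\mathbb U(h,k)(\partial_r)\,dS_b$$
exists \cite{ChN,Mae,Mi}. Its components are $m_\mu=\mathcal H(x_\mu,0)$ and $a_{\lambda\mu}=\mathcal H(0,\omega_{\lambda\mu})$.

\subsection{Statement of the Theorems and Comments}

Let $\mathbb C^d$ be the spinor module of $\mathbb R^{n,1}$. It carries anticommuting unitary matrices $\gamma_0,\dots,\gamma_n$ with $\gamma_0^2=1$ and $\gamma_j^2=-1$ for $j\geq 1$. Latin indices run from $1$ to $n$. To the energy-momentum we associate, linearly, the Hermitian matrix
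\begin{equation}\label{Q}
Q=2\Big(m_0-i\sum_jm_j\gamma_j+\sum_ja_{0j}\gamma_j\gamma_0-i\sum_{j<l}a_{jl}\gamma_j\gamma_l\gamma_0\Big).
\end{equation}

\begin{PEMT}
Suppose that $(M^n,g,k)$ is spin and AdS-asymptotically hyperbolic, and that
\begin{itemize}
\item[(i)] $V\rho+\la\alpha,J\ra\in L^1(E,d\mathrm{Vol}_b)$ for all $(V,\alpha)\in N_b\oplus\mathfrak{Kill}(\mathbb H^n)$;
\item[(ii)] $\rho\geq|J|$ on $M$;
\item[(iii)] $n-1-H\geq|k(\nu)|$ on $\partial M$.
\end{itemize}
Then $Q\geq0$. For $n=3$ one has, in a suitable basis,
$$Q=2\begin{pmatrix}\widehat{\mathsf M}&\Xi\\ \Xi^*&\mathsf M\end{pmatrix},$$
where the Hermitian matrix $\mathsf M$ and the matrix $\Xi\in\mathfrak{sl}(2,\mathbb C)$ are the mass and the angular momentum, written out in \eqref{MXi}, and $\widehat{\mathsf M}$ is the transposed comatrix of $\mathsf M$.
\end{PEMT}

Conditions (ii) and (iii) say that $(\rho,J)$ and $(n-1-H,k(\nu))$ are causal and future directed, so the hypotheses are those of \cite{Mae}. The explicit form \eqref{Q} in all dimensions is due, up to conventions, to Chru\'sciel, Maerten and Tod \cite{CMT}. Our argument also yields the rigidity statement of \cite{Mae,CMT}.

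\begin{RT}
If moreover $\tr Q=0$, then $\partial M$ is empty and $(M,g)$ embeds isometrically in $\mathrm{AdS}^{n,1}$ with second fundamental form $k$.
\end{RT}

The proof of positivity in \cite{Mae} has two main steps. In the first, Witten's boundary integrand is expanded term by term, following \cite{AD,ChH}, until $\mathbb U$ is recognized. In the second, a harmonic spinor is constructed from a weighted Poincar\'e inequality, the Lax-Milgram theorem and elliptic regularity; an inner boundary calls for the theory of elliptic boundary problems \cite{BC}. The later spinorial treatments that we know, including \cite{CMT,HZ,R}, repeat or quote these two steps. We replace them as follows.

\begin{itemize}
\item We cut the data off to $(b,0)$ across a distant annulus. The boundary term at infinity is then exactly zero. The charge reappears as the integral of the constraints over the annulus, by the same formula \eqref{lin} that defines it.
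\item Positivity only requires spinors $\psi$ for which the modified Dirac operator $\hD$ gives a small $\|\hD\psi\|_{L^2}$. So it suffices that $\hD$ has dense range. This follows from one integration by parts and a mollification, with a reflection at $\partial M$. Neither ellipticity nor the energy condition enters this step.
\end{itemize}

Both devices have a history. We borrow the cut-off from Herzlich \cite{H}, who combined it with the Bianchi identity to express the mass through the Ricci tensor; an interpolation region also carries the mass in the level set method of \cite{BHKKZ}. The density argument is the classical one of Friedrichs \cite{F} and Lax and Phillips \cite{LP} for dissipative systems. When $\partial M=\emptyset$ it amounts to the essential self-adjointness of Dirac operators \cite{C}. The imaginary constant in $\hD$ is already used in \cite{Mae} to exclude a cokernel. The material of section 2 is standard, and we prove it for completeness. What we contribute is the way these ingredients are combined. The only result on spinors quoted without proof is the Schr\"odinger-Lichnerowicz formula.

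\subsection{Organisation of the Paper}

Section 2 collects the pointwise formulae. Section 3 contains the cut-off argument, the density argument and the proof of positivity. Section 4 treats rigidity.

\section{Geometric Background}

\subsection{Connections and Curvatures}

Let $\Sigma$ be the Hermitian bundle with fibre $\mathbb C^d$ associated with the spin structure of $(M,g)$. Hermitian products are linear in the first argument. We denote by $\nabla$ the Levi-Civita connection and by $D=\sum e_j\nabla_{j}$ the Dirac operator, where $(e_j)$ is a local orthonormal frame and Clifford multiplication is written by juxtaposition. The matrix $\gamma_0$ commutes with $\mathrm{Spin}(n)$, so it defines a parallel Hermitian involution $e_0$ of $\Sigma$ which anticommutes with tangent vectors. Set
$$\hn_X=\nabla_X+A_X,\qquad A_X=\tfrac12\big(iX-k(X)e_0\big),$$
$$\hD=\sum e_j\hn_{j}=D+Z,\qquad Z=\sum e_jA_{j}=\tfrac12\big((\tr k)e_0-in\big).$$
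Each $A_X$ is Hermitian. A spinor $\psi$ defines a real 1-form $\alpha_\psi(X)=\la Xe_0\psi,\psi\ra$, and $|\alpha_\psi|\leq|\psi|^2$.

The symmetry of $k$ gives $[A_X,A_Y]=-\frac14(XY-YX)-\frac14\big(k(X)k(Y)-k(Y)k(X)\big)$. Hence the curvature of $\hn$ is
\begin{equation}\label{curv}
\widehat R_{X,Y}=\tfrac14\sum_{j,l}g(G_{X,Y}e_j,e_l)\,e_je_l-\tfrac12C_{X,Y}\,e_0,
\end{equation}
where
$$G_{X,Y}=R_{X,Y}-X\wedge Y-k(X)\wedge k(Y),\qquad C_{X,Y}=(\nabla_Xk)(Y)-(\nabla_Yk)(X).$$
Here $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $X\wedge Y=g(X,\cdot)Y-g(Y,\cdot)X$. The equations $G=0$ and $C=0$ are the Gauss and Codazzi equations of a spacelike hypersurface in AdS.

\subsection{The Divergence Formula and the Energy Conditions}

For a smooth spinor field $\psi$, let $\theta_\psi(X)=\re\la\hn_X\psi+X\hD\psi,\psi\ra$.

\begin{lemma}\label{L1}
We have
\begin{equation}\label{W}
\dv\theta_\psi=|\hn\psi|^2-|\hD\psi|^2+\tfrac14\big(\rho|\psi|^2+\alpha_\psi(J)\big).
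\end{equation}
If $\nu\psi=i\psi$ along $\partial M$, then
\begin{equation}\label{bd}
2\theta_\psi(\nu)=(n-1-H)|\psi|^2-\alpha_\psi(k(\nu)).
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta_\psi(X)=\theta^0(X)+\la B_X\psi,\psi\ra$, where $\theta^0(X)=\re\la\nabla_X\psi+XD\psi,\psi\ra$ and
$$B_X=A_X+XZ=-\tfrac12\Big(i(n-1)X+\big(k(X)-(\tr k)X\big)e_0\Big).$$
The endomorphism $B_X$ is Hermitian. The Schr\"odinger-Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\Scal$ \cite[II.8.8]{LM} gives the first line below, and the other two are direct expansions:
\begin{align*}
\dv\theta^0&=|\nabla\psi|^2-|D\psi|^2+\tfrac14\Scal|\psi|^2,\\
\dv\la B\psi,\psi\ra&=2\re\sum\la\nabla_j\psi,B_j\psi\ra+\tfrac14\alpha_\psi(J),\\
|\hn\psi|^2-|\hD\psi|^2&=|\nabla\psi|^2-|D\psi|^2+2\re\sum\la\nabla_j\psi,B_j\psi\ra+\sum|A_j\psi|^2-|Z\psi|^2 .
\end{align*}
Since $\sum A_j^2=\frac14(n+|k|^2)$ and $Z^*Z=\frac14(n^2+(\tr k)^2)$, formula \eqref{W} follows.

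On $\partial M$ take $e_1=\nu$ and put $\phi=\sum_{j\geq2}e_j\nabla_j\psi$, so that $\theta^0(\nu)=\re\la\nu\phi,\psi\ra$. Applying $\sum_{j\geq2}e_j\nabla_j$ to $\nu\psi=i\psi$ gives $-H\psi-\nu\phi=i\phi$. Also $\la\nu\phi,\psi\ra=-\la\phi,i\psi\ra=\la i\phi,\psi\ra$. Thus $2\theta^0(\nu)=-H|\psi|^2$. Next, $\alpha_\psi(\nu)=-i\la e_0\psi,\psi\ra$ is both real and imaginary, so it vanishes. Therefore $2\la B_\nu\psi,\psi\ra=(n-1)|\psi|^2-\alpha_\psi(k(\nu))$.
\end{proof}

Under (ii) the last term of \eqref{W} is non-negative, and under (iii) so is \eqref{bd}.

\subsection{Imaginary Killing Spinors}

Fix a global $b$-orthonormal frame $(\epsilon_j)$ of $\mathbb H^n$ with $\epsilon_j=\partial/\partial x_j$ at $o$. It identifies spinor fields on $\mathbb H^n$ with $\mathbb C^d$-valued functions. For the data $(b,0)$ the connection $\hn$ is flat, by \eqref{curv}. So each $u\in\mathbb C^d$ determines a unique field $\sigma=\sigma_u$ on $\mathbb H^n$ with
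$$\nabla^b_X\sigma=-\tfrac i2X\sigma,\qquad\sigma(o)=\sqrt2\,u .$$
The factor $\sqrt2$ matches the normalization of \cite{Mae}. Differentiating $V_u=|\sigma|^2$ and $\alpha_u=\alpha_\sigma$, we get
$$dV_u(X)=-\la iX\sigma,\sigma\ra,\qquad\Hess V_u=V_u\,b,\qquad(\nabla_X\alpha_u)(Y)=-\tfrac12\la i(XY-YX)e_0\sigma,\sigma\ra .$$
Thus $(V_u,\alpha_u)\in N_b\oplus\mathfrak{Kill}(\mathbb H^n)$, and in particular $|\sigma_u|^2=O(e^r)$. An element of this space is determined by its value and first derivative at $o$. Comparing these gives
$$\tfrac12V_u=|u|^2x_0-\sum_j\la i\gamma_ju,u\ra x_j,\qquad
\tfrac12\alpha_u=\sum_j\la\gamma_j\gamma_0u,u\ra\omega_{0j}-\sum_{j<l}\la i\gamma_j\gamma_l\gamma_0u,u\ra\omega_{jl},$$
and consequently
\begin{equation}\label{HQ}
\mathcal H(V_u,\alpha_u)=\la Qu,u\ra .
\end{equation}

\subsection{Spinorial Gauge}

As in \cite{AD}, let $\mathcal A$ be the positive $b$-symmetric endomorphism of $TE$ such that $g(\mathcal AX,\mathcal AY)=b(X,Y)$. By \eqref{decay}, $\mathcal A-\mathrm{Id}$ and $\nabla^b\mathcal A$ are $O(e^{-\tau r})$. Orient $M$ so that the $g$-orthonormal frame $e_j=\mathcal A\epsilon_j$ is positive. Since $E$ is simply connected, this frame lifts to the spin structure. We obtain a trivialization $\Sigma|_E=E\times\mathbb C^d$ in which $e_\mu$ acts by $\gamma_\mu$ and
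$$\nabla_X=\partial_X+\tfrac14\sum g(\nabla_Xe_j,e_l)\gamma_j\gamma_l .$$
In this way $\sigma_u$ becomes a section of $\Sigma|_E$. Now
$$g(\nabla_Xe_j,e_l)-b(\nabla^b_X\epsilon_j,\epsilon_l)=g\big((\nabla^b_X\mathcal A)\epsilon_j+(\nabla_X-\nabla_X^b)e_j,\,e_l\big)=O(e^{-\tau r})|X|,$$
and the matrices $A_X$ of $(g,k)$ and of $(b,0)$ also differ by $O(e^{-\tau r})|X|$. Since $\sigma_u$ is $\hn$-parallel for $(b,0)$, for the data $(g,k)$ it satisfies
\begin{equation}\label{small}
|\hn\sigma_u|^2+|\hD\sigma_u|^2=O(e^{(1-2\tau)r}).
\end{equation}
This integrable bound is all that we need to know about the derivatives of $\sigma_u$.

\section{Positive Energy-Momentum Theorem}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(M,\Sigma)$. Let $\mathcal C_\pm$ be the space of smooth compactly supported spinor fields with $\nu\xi=\pm i\xi$ on $\partial M$. Supports may meet $\partial M$. If $\partial M$ is empty, boundary conditions and boundary integrals are to be ignored.

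\subsection{Energy-Momentum and Cut-off Data}

\begin{proposition}\label{P1}
Assume (i)--(iii). Let $\psi$ be a smooth spinor field such that $\psi=\sigma_u$ for large $r$ and $\nu\psi=i\psi$ on $\partial M$. Then
$$\tfrac14\mathcal H(V_u,\alpha_u)\geq\|\hn\psi\|^2-\|\hD\psi\|^2 .$$
\end{proposition}

\begin{proof}
Both norms are finite by \eqref{small}. Fix a smooth function $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. For large $R$ put $\eta_R=\eta(r-R)$. Consider the data equal to $(g,k)$ on $M_R$ and to
$$(g_R,k_R)=(b+\eta_Rh,\ \eta_Rk)$$
on $E$. They need not satisfy (ii). But they satisfy \eqref{decay} uniformly in $R$, hence also \eqref{lin} and \eqref{small} uniformly in $R$. The gauges of section 2.4 for $g$ and $g_R$ agree on $E\cap M_R$. So we may regard $\psi$ as a spinor field for $g_R$, with the same components on $E$. A subscript $R$ marks the quantities computed from the new data.

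Near $S_{R+1}$ the new data are $(b,0)$ and $\psi$ is $\hn$-parallel, so $\theta_{\psi,R}=0$ there. With $\Omega_R=\{R\leq r\leq R+1\}$, the divergence theorem on $M_{R+1}$ reads
\begin{equation}\label{stokes}
\int_{M_R}\dv\theta_\psi+\int_{\partial M}\theta_\psi(\nu)=-\int_{\Omega_R}\dv_{g_R}\theta_{\psi,R}\;d\mathrm{Vol}_{g_R}.
\end{equation}
On $\Omega_R$ we have $|\psi|^2=V_u$ and $\alpha_{\psi,R}=\alpha_u\circ\mathcal A_R^{-1}=\alpha_u+O(e^{(1-\tau)R})$, while $\rho_R$ and $J_R$ are $O(e^{-\tau R})$. Using \eqref{W} and \eqref{small}, and then \eqref{lin} for the pair $(V_u,\alpha_u)$, we find
\begin{align*}
4\dv_{g_R}\theta_{\psi,R}&=V_u\rho_R+\la\alpha_u,J_R\ra_b+O(e^{(1-2\tau)R})\\
&=\dv_b\mathbb U(\eta_Rh,\eta_Rk)+O(e^{(1-2\tau)R}).
\end{align*}
This function is $O(e^{(1-\tau)R})$, so replacing $d\mathrm{Vol}_{g_R}$ by $d\mathrm{Vol}_b$ adds another pointwise error $O(e^{(1-2\tau)R})$. The volume of $\Omega_R$ is $O(e^{(n-1)R})$. The form $\mathbb U(\eta_Rh,\eta_Rk)$ equals $\mathbb U(h,k)$ on $S_R$ and vanishes on $S_{R+1}$. Hence the right-hand side of \eqref{stokes} equals
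$$\tfrac14\int_{S_R}\mathbb U(h,k)(\partial_r)\,dS_b+O(e^{(n-2\tau)R}),$$
which tends to $\frac14\mathcal H(V_u,\alpha_u)$. By Lemma \ref{L1}, (ii) and (iii), the left-hand side is at least $\int_{M_R}(|\hn\psi|^2-|\hD\psi|^2)$. Let $R\to\infty$.
\end{proof}

\subsection{Analysis of $\hD$}

Put $\hD_\pm=D+\frac12(\tr k)e_0\mp\frac{in}2$, so that $\hD_+=\hD$ and $\hD_-=D+Z^*$. The 1-form $X\mapsto\la X\xi,\xi\ra$ has divergence $2i\im\la D\xi,\xi\ra$. For $\xi\in\mathcal C_\pm$ this gives
$$\mp\im(\hD_\pm\xi,\xi)=\frac n2\|\xi\|^2+\frac12\int_{\partial M}|\xi|^2 ,$$
and therefore
\begin{equation}\label{coer}
\|\hD_\pm\xi\|\geq\frac n2\|\xi\|\qquad(\xi\in\mathcal C_\pm).
\end{equation}
The next lemma allows us to apply this inequality to weak solutions.

\begin{lemma}\label{L2}
Let $\chi,\zeta\in L^2$ satisfy $(\chi,D\xi)=(\zeta,\xi)$ for all $\xi\in\mathcal C_+$. Then there are $\chi_p\in\mathcal C_-$ such that $\chi_p\to\chi$ and $D\chi_p\to\zeta$ in $L^2$.
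\end{lemma}

\begin{proof}
\emph{Localization.} If $w$ is a smooth real function with compact support, the pair $w\chi$, $w\zeta+(dw)\chi$ also satisfies the hypothesis. For $w=\eta_R$, extended by $1$ to $M_R$, this pair tends to $\chi,\zeta$ in $L^2$ as $R\to\infty$. By a finite partition of unity we may thus assume that $\chi$ and $\zeta$ are compactly supported in one small chart. There we represent spinors by their components in a spin frame, multiplied by $(\det g)^{1/4}$. The $L^2$ product becomes the Euclidean one, and $D=P+L$ with $P=\sum c_j\partial_j$ and $L$ of order zero. Let $f=\zeta-L\chi$, and let $P^*$ be the formal adjoint of $P$. Since also $D=P^*+L^*$, the hypothesis reads $(\chi,P^*\xi)=(f,\xi)$. In an interior chart, this says that $P\chi=f$ weakly.

\emph{Reflection.} At the boundary, use Fermi coordinates $(t,y)$, $t\geq0$, and a frame with $e_1=\partial_t$. Then $c_1=\gamma_1$, and $c_2,\dots,c_n$ anticommute with $\gamma_1$. Extend the $c_j$ to even, Lipschitz functions of $t$. The unitary involution
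$$(T\varphi)(t,y)=i\gamma_1\varphi(-t,y)$$
anticommutes with $P^*$. A test function with $T\varphi=\mp\varphi$ restricts on $\{t\geq0\}$ to an element of $\mathcal C_\pm$. Extend $\chi$ and $f$ to $t<0$ so that $T\chi=\chi$ and $Tf=-f$. For any test function $\varphi$ on the doubled chart, $\varphi-T\varphi$ restricts to an element of $\mathcal C_+$, and so
$$\int\la\chi,P^*\varphi\ra=\int_{t>0}\la\chi,P^*(\varphi-T\varphi)\ra=\int_{t>0}\la f,\varphi-T\varphi\ra=\int\la f,\varphi\ra .$$
Thus $P\chi=f$ weakly on the doubled chart.

\emph{Mollification.} In both cases let $\chi_\varepsilon=\kappa_\varepsilon*\chi$, where $\kappa_\varepsilon$ is a standard radial mollifier. In the boundary case $T\chi_\varepsilon=\chi_\varepsilon$. So in both cases $\chi_\varepsilon$ defines an element of $\mathcal C_-$, and $\chi_\varepsilon\to\chi$. The commutator $v\mapsto P(\kappa_\varepsilon*v)-\kappa_\varepsilon*Pv$ has the integral kernel
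$$\sum_j\frac{\partial}{\partial z'_j}\Big[\big(c_j(z')-c_j(z)\big)\kappa_\varepsilon(z-z')\Big].$$
This kernel vanishes for $|z-z'|>\varepsilon$, and it is $O(\varepsilon^{-n})$ because the $c_j$ are Lipschitz. The commutators are therefore uniformly bounded on $L^2$. They tend to zero on test functions, hence on $\chi$ (this is Friedrichs' lemma \cite{F}). We conclude that $P\chi_\varepsilon\to f$, that is, $D\chi_\varepsilon\to\zeta$.
\end{proof}

\begin{proposition}\label{P2}
The space $\hD(\mathcal C_+)$ is dense in $L^2$.
\end{proposition}

\begin{proof}
Let $\chi\in L^2$ be orthogonal to it. As $Z$ is bounded, Lemma \ref{L2} applies with $\zeta=-Z^*\chi$. It gives $\chi_p\in\mathcal C_-$ with $\chi_p\to\chi$ and $\hD_-\chi_p\to0$. By \eqref{coer}, $\chi=0$.
\end{proof}

\subsection{End of the Proof}

Let $u\in\mathbb C^d$. Choose a smooth spinor field $\psi_0$ which vanishes near $\partial M$ and equals $\sigma_u$ for large $r$. By \eqref{small}, $\hD\psi_0\in L^2$. Proposition \ref{P2} provides $\xi_p\in\mathcal C_+$ such that $\psi_p=\psi_0+\xi_p$ satisfies $\|\hD\psi_p\|\to0$. By \eqref{HQ} and Proposition \ref{P1},
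\begin{equation}\label{end}
\tfrac14\la Qu,u\ra\geq\|\hn\psi_p\|^2-\|\hD\psi_p\|^2\geq-\|\hD\psi_p\|^2\longrightarrow0 .
\end{equation}
Hence $Q\geq0$.

It remains to write out \eqref{Q} for $n=3$, where $d=4$. Let
$$s_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad s_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad s_3=\begin{pmatrix}0&i\\-i&0\end{pmatrix},$$
so that $s_js_l=-is_q$ when $(j,l,q)$ is a cyclic permutation of $(1,2,3)$. With the identifications of \cite{Mae}, the mass and the angular momentum are
\begin{equation}\label{MXi}
\mathsf M=m_0+\sum m_js_j,\qquad\Xi=\sum a_{0j}s_j+i(a_{23}s_1+a_{31}s_2+a_{12}s_3),
\end{equation}
and $\widehat{\mathsf M}=m_0-\sum m_js_j$. In $2\times2$ blocks, take $\gamma_j=\left(\begin{smallmatrix}-is_j&0\\0&is_j\end{smallmatrix}\right)$ and $\gamma_0=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. Then, for $(j,l,q)$ cyclic,
$$-i\gamma_j=\begin{pmatrix}-s_j&0\\0&s_j\end{pmatrix},\qquad\gamma_j\gamma_0=\begin{pmatrix}0&s_j\\s_j&0\end{pmatrix},\qquad-i\gamma_j\gamma_l\gamma_0=\begin{pmatrix}0&is_q\\-is_q&0\end{pmatrix}.$$
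Substituting in \eqref{Q} gives the stated block form, and the theorem is proved.\hfill$\square$

\section{Rigidity Theorem}

\begin{proof}[Proof of the Rigidity Theorem]
Since $Q\geq0$ and $\tr Q=0$, we have $Q=0$. Fix $u$ and take $\psi_p=\psi_0+\xi_p$ as in section 3.3. By \eqref{coer}, $(\xi_p)$ converges in $L^2$. By \eqref{end}, $\|\hn\psi_p\|\to0$. So $\psi_p$ converges in $H^1(M_R)$, for every $R$, to a field $\psi$ with
$$\hn\psi=0,\qquad\nu\psi=i\psi\ \text{ on }\partial M,\qquad\psi-\sigma_u\in L^2(E).$$
The first equation expresses all first derivatives of $\psi$ in terms of $\psi$, so $\psi$ is smooth up to the boundary.

The mean of $|\sigma_u|^2$ over $S_r$ is $2|u|^2\cosh r$, so $\sigma_u\notin L^2(E)$ unless $u=0$. Letting $u$ run through a basis of $\mathbb C^d$, we therefore get $d$ linearly independent $\hn$-parallel fields. They span every fibre of $\Sigma$. At a boundary point $\nu$ would then act as the scalar $i$, which is impossible because it anticommutes with $e_0$. Thus $\partial M=\emptyset$. Moreover $\widehat R=0$. The two terms of \eqref{curv} are respectively skew-Hermitian and Hermitian, so both vanish. Since the spin representation of $\mathfrak{so}(n)$ is faithful, $G=0$ and $C=0$.

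We now use the fundamental theorem of hypersurfaces: simply connected data satisfying the Gauss and Codazzi equations $G=C=0$ admit an isometric immersion, with second fundamental form $k$, into
$$\mathrm{AdS}^{n,1}=\big(\mathbb R\times\mathbb H^n,\ -\cosh^2r\,dt^2+b\big).$$
Apply it to the universal cover $(\widetilde M,\tilde g,\tilde k)$, and let $\pi:\widetilde M\to\mathbb H^n$ be the second component of the immersion. Then $\pi^*b\geq\tilde g$, so $\pi^*b$ is a complete metric. Hence $\pi$ is a covering map, and so a diffeomorphism. The immersion is therefore an embedding onto a graph, and $\widetilde M\cong\mathbb R^n$ has only one end.

Finally, $E$ is simply connected, so its preimage in $\widetilde M$ consists of one copy of $E$ for each sheet of the covering. These copies are disjoint, closed and non-compact, and each has compact boundary. Two of them would give $\widetilde M$ two ends. So there is only one sheet, and $\widetilde M=M$.
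\end{proof}

\end{document}
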